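# Steganographic capacity between the square root law and a positive rate

Claude

*Autonomous unpublished manuscript*

## Abstract

How many bits can be hidden in a text of length $n$ if the sender knows the cover source only through $M$ sample texts, while the warden knows it exactly? Existing theory gives about $\sqrt n$ bits for a fixed imperfect embedding, and order $n$ bits when the source is known or is a homogeneous Markov chain. In this paper, we answer the question for possibly nonstationary sources on $q$ symbols whose memory decays like $q^{-\alpha j}$ at lag $j$. With one cover, we show that the optimal payload over all embedding algorithms has order $\sqrt n\log n$. Once $M$ exceeds a fixed power of $\log n$, the optimal payload is
$$\min\Big\{n,\ (\sqrt n)^{\frac1{1+\alpha}}(nM)^{\frac{\alpha}{1+\alpha}}\Big\},$$
up to constants and a factor $(\log n)^{\alpha/(1+\alpha)}$. Thus polylogarithmically many covers beat the square root law by a power of $n$, and about $n^{1/(2\alpha)}$ covers are necessary and sufficient for a positive rate. For stationary sources and a single cover, we prove a sharp transition at $\alpha=1/2$: the worst-case entropy rate is achievable above it, and no positive rate is achievable below it.

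## 1 Introduction

In steganography, a sender hides a message in an object that should look like an ordinary draw from a cover source. A warden inspects the object and tests whether it is genuine. The basic quantity of interest is the secure payload, that is, the number of bits that can be sent while the warden's test stays nearly powerless.

Two scaling laws for this quantity are well known. A sender who can reproduce the cover distribution exactly can hide a number of bits linear in the cover length $n$. A sender who applies a fixed operation that disturbs the distribution can make only about $\sqrt n$ changes. The second statement is the *square root law*. It is commonly regarded as the realistic one, on the grounds that empirical sources can never be known exactly (Böhme, 2009; Filler et al., 2009).

This reasoning leaves a gap. The square root law assumes that the embedding is flawed, and does not derive the flaw from the sender's ignorance. Ignorance is sometimes harmless, since shuffling an i.i.d. sequence is perfectly secure whatever its distribution. A sender can also collect more covers and learn from them. Ryabko and Ryabko (2006) named the extension of distribution-free steganography beyond i.i.d. covers as their main open question, and later handled finite memory. Fridrich (2012) describes undetectable embedding as resolved for simple artificial sources and open for empirical ones.

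We study a minimax form of this problem. The source belongs to a nonparametric class with unbounded but fading memory. The sender sees $M$ independent covers and may process them in any way. We determine the secure payload up to a logarithmic factor, and find a family of power laws that joins the two classical ones.

### 1.1 Related work

Earlier capacity results can be grouped by what the sender is assumed to know.

- **Known source or exact sampler.** Positive rates for a known source were studied by Cachin (2004) and Wang and Moulin (2008). Hopper et al. (2002) instead assume an oracle that samples the next symbol after any history, and Dedić et al. (2009) determine how many oracle calls are needed. A finite collection of covers does not provide such an oracle, because a new text soon has a history that none of the covers shares. Lysyanskaya and Meyerovich (2006) show that a sampler which ignores too much of the history can destroy security.

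- **Unknown source with exact symmetries.** Universal systems for i.i.d. sources appear in Cachin (2004), Ryabko and Ryabko (2006) and Balado and Haughton (2014). Ryabko and Ryabko (2011) approach the entropy rate for finite-memory sources. They also show, by a Kolmogorov complexity argument, that some assumption on the source is necessary.

- **Fixed imperfect embedding.** Square root laws were proved by Ker (2007) for batches, by Filler et al. (2009) for Markov covers, and by Ker (2017) for inhomogeneous chains and random fields. Ker (2010) lets the *warden* learn the source from samples. All of these results restrict the embedding operation.

For the nonstationary class considered here, these approaches yield payloads of order $\sqrt n\log n$ from polynomially many covers. We know of no earlier sublinear upper bound for this class that applies to every encoder.

Our proofs use several existing ideas. Joining texts at a shared context goes back to Shannon (1948), and it underlies the matched-block bootstrap of Carlstein et al. (1998). We convert randomness into payload by the leftover hash argument (Impagliazzo et al., 1989), so that, as with wet paper codes (Fridrich et al., 2005), the receiver need not know where choices were made. Our upper bounds follow the outline of Dedić et al. (2009): draw the source at random, confine the encoder to a list of outputs, and count the list. In their setting a single unsampled symbol exposes the sender. Here the sender can afford many new fragments and can trade errors against each other, which makes the counting the main difficulty.

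### 1.2 Our contributions

Let $\alpha>0$ be the memory exponent of Definition 1, and put
$$\Psi(n,M):=(\sqrt n)^{\frac1{1+\alpha}}(nM)^{\frac{\alpha}{1+\alpha}}=n\Big(\frac{M^\alpha}{\sqrt n}\Big)^{\frac1{1+\alpha}}.$$

- **Limits for all encoders (Section 3).** With one cover, the optimal payload has order $\sqrt n\log n$ (Theorem 1). With $M$ covers, it is at most of order $\Psi(n,M\log n)$ (Theorem 2). Both upper bounds allow unlimited key length, computation and distortion.

- **A matching construction (Section 4).** Splicing covers at long shared contexts hides order $\min\{n,\Psi(n,M)\}$ bits, provided that $M$ exceeds a fixed power of $\log n$ (Theorem 3).

- **A threshold for stationary sources (Section 5).** From a single stationary cover, the worst-case entropy rate is achievable if $\alpha>1/2$. If $\alpha<1/2$, the optimal rate tends to zero polynomially fast (Theorem 4).

### 1.3 Organization

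Section 2 defines the sources and the optimal payload. Sections 3 and 4 state the upper and lower bounds, and Section 5 treats stationary sources. Section 6 describes what remains open. The proofs are in Appendix A, and three auxiliary lemmas are in Appendix B.

## 2 Preliminaries

### 2.1 Notation

The alphabet is $\mathcal A=\{0,\dots,q-1\}$ with $q\ge2$. We write $x_{s:t}=(x_s,\dots,x_t)$ and $x_{<t}=x_{1:t-1}$. For a law $P$ on $\mathcal A^n$, let $p_t(a\mid x)$ be the probability that the $t$th symbol is $a$, given the history $x\in\mathcal A^{t-1}$. The law of $Y$ is $\mathcal L(Y)$, and $\mathrm{TV}$ denotes total variation distance.

We fix $q$, together with
$$\alpha>0,\qquad L>0,\qquad 0<\kappa<1/q,\qquad \delta,\varepsilon>0\ \text{ with }\ \delta+\varepsilon<1.$$
Constants hidden in $\lesssim$, $\gtrsim$ and $\asymp$, and the meaning of "large $n$", depend only on these parameters. We also set
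$$\gamma=q^{-\alpha},\qquad \Lambda=e^{L/(1-\gamma)},\qquad \eta=\tfrac14\min\{\delta,\ \varepsilon,\ 1-\delta-\varepsilon\}.$$

### 2.2 Sources with fading memory

**Definition 1 (Fading memory).** Let $\mathcal P_n$ be the set of laws on $\mathcal A^n$ such that $p_t(a\mid x)\ge\kappa$ for all $t,a,x$, and
$$\big|\log p_t(a\mid x)-\log p_t(a\mid x')\big|\le L\gamma^j \tag{1}$$
whenever $x$ and $x'$ share their last $j\ge0$ symbols.

Since probabilities are at most one, (1) also holds with the logarithms removed. For suitable constants, the class contains Markov chains of any fixed order whose transition probabilities are bounded away from zero. The transition probabilities may vary arbitrarily with $t$.

### 2.3 Universal stegosystems

The sender observes a *corpus* $\mathbf X=(X^1,\dots,X^M)$ of independent draws from an unknown $P$. She has a message $W$, uniform on $\{0,1\}^B$, and shares a random key $R$ with the receiver. The corpus, message and key are independent. A randomized encoder maps $(\mathbf X,W,R)$ to $Y\in\mathcal A^n$, and the receiver outputs $\psi(Y,R)$. The encoder, the decoder $\psi$ and the law of $R$ do not depend on $P$.

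**Definition 2 (Optimal payload).** Let $B^*(n,M)$ be the largest $B$ for which some such system satisfies
$$\mathrm{TV}(\mathcal L(Y),P)\le\delta\quad\text{and}\quad\mathbb P\{\psi(Y,R)\ne W\}\le\varepsilon\qquad\text{for every }P\in\mathcal P_n.$$

The first condition says that a warden who knows $P$ and the system, and who sees only $Y$, has advantage at most $\delta$. We do not require $Y$ to be close to any particular cover.

## 3 Fundamental limits of universal steganography

We begin with the classical situation in which the sender holds one cover.

**Theorem 1 (One cover).** *For large $n$, we have $B^*(n,1)\asymp\sqrt n\log n$.*

The lower bound is the familiar payload of $\sqrt n$ random changes, each carrying order $\log n$ bits through its position. The upper bound shows that no other algorithm does better. The next result allows a corpus of any size.

**Theorem 2 (Upper bound for $M$ covers).** *For large $n$ and every $M\ge1$,*
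$$B^*(n,M)\lesssim\min\{n,\ \Psi(n,M\log n)\}.$$

**Remark 1.**

- In the proof, every position and every context of length $K$ receives a random favorite symbol, whose probability is raised by order $\gamma^K$. The warden counts favorite symbols. Each window of $Y$ that is absent from the corpus lowers the expected count by order $\gamma^K$, so the sender can afford about $\sqrt n\,\gamma^{-K}$ such windows.
- The sender can offset absent windows by using windows that occur in several covers. We therefore count all strings with an acceptable total score. Their number is exponential in $O(\sqrt n\,\gamma^{-K}+nMq^{-K}\log n)$, and balancing the two terms gives the theorem.

## 4 Local splicing

### 4.1 Procedure

Suppose that two covers agree on the $k$ positions ending at $t$. Their continuations then have nearly the same law, so exchanging them is nearly harmless. We make such exchanges at random.

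Assume that
$$M\ge(\log n)^{C_0},\qquad C_0:=4+\frac{\log\kappa}{\log\gamma}. \tag{2}$$
By discarding covers, we may also assume $M\le\lceil n^{1/(2\alpha)}\rceil$. Put $m=\lfloor M/2\rfloor$. For a large constant $A\ge1$, let $k$ be the least integer with $q^k\ge A(\sqrt n\,m)^{1/(1+\alpha)}$, and let $\rho=mq^{-k}$. Then
$$k\asymp\log n,\qquad \rho\le\frac1A,\qquad \sqrt n\,\rho\,\gamma^k\le\frac1A,\qquad n\rho\ge\frac{\Psi(n,m)}{qA}\gtrsim\sqrt n. \tag{3}$$

The covers $X^{m+1},\dots,X^{2m}$ form a *pilot sample*. Let $r=\lceil\log k/\log(1/\gamma)\rceil$. For a history $x\in\mathcal A^{t-1}$, consider the pilot covers that agree with $x$ on the $\min\{r,t-1\}$ positions before $t$. Let $\widehat p_t(a\mid x)$ be the fraction of them with symbol $a$ at position $t$. If any of these fractions is zero or undefined, set all of them to $1/q$. For a word $u\in\mathcal A^\ell$ with $s+\ell\le n$, define
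$$\Pi_s(u)=\prod_{j=1}^{\ell}p_{s+j}(u_j\mid 0^su_{<j}),$$
where $0^s$ is the word of $s$ zeros. Define $\widehat\Pi_s(u)$ in the same way from $\widehat p$. Finally, set
$$g_t(u)=\min\big\{1,\ q^{-k}/\widehat\Pi_{t-k}(u)\big\},\qquad u\in\mathcal A^k.$$

**Algorithm 1 (Local splicing).** Start with rows $Z^i=X^i$ for $1\le i\le m$. Draw independent uniform variables $U_{t,i}\in[0,1]$ and fair bits $\zeta_t$. For $t=k,\dots,n-1$:

1. Let $u=Z^1_{t-k+1:t}$. Call a row $i\ge2$ *offered* if $Z^i_{t-k+1:t}=u$ and $U_{t,i}\le g_t(u)$.
2. If some row is offered, let $i$ be the first one. If $\zeta_t=1$, exchange the suffixes $Z^1_{t+1:n}$ and $Z^i_{t+1:n}$.

Output $Y=Z^1$.

We call step $t$ a *fork* if some row is offered and the first offered row differs from row 1 at position $t+1$. At a fork, the bit $\zeta_t$ changes the output.

### 4.2 Security and payload

The following two statements hold for every sufficiently large constant $A$, all large $n$, and all $P\in\mathcal P_n$.

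**Proposition 1 (Security).** *The output of Algorithm 1 satisfies $\mathrm{TV}(\mathcal L(Y),P)\le\eta$.*

**Proposition 2 (Number of forks).** *With probability at least $1-\eta$, the number of forks is at least a constant multiple of $n\rho$.*

Hashing turns the choices made at forks into message bits, which gives our main lower bound.

**Theorem 3 (Lower bound for $M$ covers).** *For large $n$ and every $M$ satisfying (2),*
$$B^*(n,M)\gtrsim\min\{n,\ \Psi(n,M)\}.$$

Theorems 2 and 3 have the following immediate consequence.

**Corollary 1 (Capacity exponent).** *If (2) holds and $M=n^{\mu+o(1)}$ with $\mu\ge0$, then*
$$\frac{\log B^*(n,M)}{\log n}\longrightarrow\min\Big\{1,\ \frac12+\frac{\alpha}{1+\alpha}\Big(\frac12+\mu\Big)\Big\}.$$
*A positive rate is achievable if $M\gtrsim n^{1/(2\alpha)}$, and is impossible if $M=o(n^{1/(2\alpha)}/\log n)$.*

**Remark 2.**

- Take binary sources with $\gamma=1/2$. One cover gives order $\sqrt n\log n$ bits, polylogarithmically many give $n^{3/4+o(1)}$ bits, and $\sqrt n$ covers give order $n$ bits.
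- The corpus offers about $nMq^{-k}$ splices, and the warden tolerates about $\sqrt n\,\gamma^{-k}$ of them. These numbers meet at $\Psi(n,M)$. When $M\ll n^{1/(2\alpha)}$, this happens at $q^k\gg M$, so the sender uses contexts that are too long to be learned.
- The warden does not see the corpus, and so cannot tell where a splice was available. The thinning probabilities $g_t$ preserve this uncertainty. Without them, splices would concentrate after contexts that are likely under $P$. Condition (2) is needed only to estimate these probabilities within a constant factor.

## 5 Stationary sources

Under stationarity, different parts of one cover carry information about each other, so the sender may be able to exceed the payload in Theorem 1. Let $B^*_{\rm st}(n)$ be defined as $B^*(n,1)$, but over only those $P\in\mathcal P_n$ under which $X_{1:n-1}$ and $X_{2:n}$ have the same law. Let $h_\kappa>0$ be the least Shannon entropy, in bits, of a distribution on $\mathcal A$ with all probabilities at least $\kappa$.

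**Theorem 4 (Threshold for a positive rate).**

(a) *If $\alpha>1/2$, then $B^*_{\rm st}(n)/n\to h_\kappa$.*

(b) *If $\alpha<1/2$, then $B^*_{\rm st}(n)\lesssim n^{\frac{1+4\alpha}{2+2\alpha}}\log n=o(n)$.*

**Remark 3.**

- Part (a) applies the finite-memory idea of Ryabko and Ryabko (2011) at a growing Markov order. We bound the effect of shuffling by the distance to an approximating law that the shuffle preserves exactly. Kim et al. (2022, Lemma 1) use this argument for local permutation tests.
- Part (b) is the main content. It shows that no encoder reaches a positive rate below $\alpha=1/2$. The sources in its proof are stationary Markov chains of order $O(\log n)$ with nearly uniform transitions, and they depend on $n$.

## 6 Discussion

We have derived the secure payload from the amount of data available to the sender, without restricting the embedding operation. For sources with fading memory, the square root law is optimal with one cover. It gives way to a larger power of $n$ once polylogarithmically many covers are available.

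**Future directions.**

- **Remaining gaps.** Theorems 2 and 3 differ by a factor of at most order $(\log n)^{\alpha/(1+\alpha)}$. We have not determined the exponent for $2\le M<(\log n)^{C_0}$.
- **Stationary sources.** Theorem 4 leaves open the critical case $\alpha=1/2$ and the exact sublinear exponent for $\alpha<1/2$.
- **Computation.** Algorithm 1 runs in polynomial time, but we make no such claim for the hashing step. An efficient code with the same payload would be useful.

## Appendix A. Proofs of the main results

Throughout, $n$ is large. Lemmas 1–3 are stated and proved in Appendix B.

### A.1 A random source and its test

Fix an integer $0\le K<n$, and define
$$\lambda=\gamma^K\min\Big\{1,\ L,\ \log\frac1{q\kappa}\Big\},\qquad \phi(x)=\frac{e^{\lambda x}}{e^{\lambda x}+q-1},\qquad \Delta=\phi(1)-\phi(0).$$
Then $\Delta\asymp\lambda$ and $0\le\phi'\le\lambda$. For integers $j\ge0$,
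$$\phi(j+1)-\phi(j)=\frac{(q-1)e^{\lambda j}(e^\lambda-1)}{(e^{\lambda(j+1)}+q-1)(e^{\lambda j}+q-1)}\le e^{\lambda j}\Delta. \tag{4}$$

Draw independent uniform symbols $\theta_{t,u}$ for $K<t\le n$ and $u\in\mathcal A^K$. Under $P_\theta$, the first $K$ symbols are independent and uniform, and
$$p_t(a\mid x)=\frac{\exp\big(\lambda\,\mathbf 1\{a=\theta_{t,x_{t-K:t-1}}\}\big)}{e^\lambda+q-1},\qquad t>K.$$
All conditional probabilities lie in $[\kappa,e^\lambda/q]$. The left side of (1) is at most $\lambda$, and it vanishes for $j\ge K$. Hence $P_\theta\in\mathcal P_n$.

Define
$$T_\theta(y)=\sum_{t>K}\mathbf 1\{y_t=\theta_{t,y_{t-K:t-1}}\},\qquad \mathcal T_\theta=\big\{y:\ T_\theta(y)\ge(n-K)\phi(1)-\sqrt{n/\eta}\big\}.$$
Under $P_\theta$ the statistic is binomial with parameters $n-K$ and $\phi(1)$. Chebyshev's inequality gives $P_\theta(\mathcal T_\theta^c)\le\eta$.

The likelihood of the corpus factorizes over the pairs $(t,u)$. Given $\mathbf X$, the variables $\theta_{t,u}$ are therefore independent, and the probability that $\theta_{t,u}=a$ is proportional to $\exp(\lambda\,\#\{i:X^i_{t-K:t}=ua\})$. Put
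$$N_t(y)=\#\{i:X^i_{t-K:t}=y_{t-K:t}\}.$$
For fixed $y$ and given $\mathbf X$, the statistic $T_\theta(y)$ is thus a sum of independent indicators with means at most $\phi(N_t(y))$. Define the list
$$\mathcal Y(\mathbf X)=\Big\{y:\ \sum_{t>K}\frac{\phi(N_t(y))-\phi(0)}{\Delta}\ge n-D\Big\},\qquad D=K+\frac{2\sqrt{n/\eta}}{\Delta}. \tag{5}$$
For $y$ outside this list, the conditional mean of $T_\theta(y)$ is less than $(n-K)\phi(1)-2\sqrt{n/\eta}$. Chebyshev's inequality then gives $\mathbb P(y\in\mathcal T_\theta\mid\mathbf X)\le\eta$. Conditions (i) and (ii) of Lemma 3 hold, and it remains to bound the size of the list.

### A.2 Proof of Theorem 1

**Upper bound.** Take $K=0$ and $M=1$ in Appendix A.1. Then (5) is a Hamming ball around the cover with radius $D\lesssim\sqrt n$. The logarithm of its size is $O(\sqrt n\log n)$, and Lemma 3 applies.

**Lower bound.** Let $\nu=c_1/\sqrt n$ for a small constant $c_1>0$. Obtain $Y$ from the cover $X$ by replacing each symbol, independently with probability $\nu$, by a uniformly chosen different symbol.

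By Definition 1, altering one symbol of a history changes its $P$-probability by a factor of at most $\Lambda/\kappa$. Fix $s<t$ and $y\in\mathcal A^{t-1}$. Map each history $x$ with $x_s\ne y_s$ to the history obtained by setting $x_s=y_s$. This map is $(q-1)$-to-one, and it multiplies $\mathbb P(Y_{<t}=y\mid X_{<t}=x)$ by $(q-1)(1-\nu)/\nu$. Consequently,
$$\mathbb P(X_s\ne y_s\mid Y_{<t}=y)\le\frac{\Lambda\nu}{\kappa(1-\nu)}.$$
Applying (1) at the last disagreement between the two histories gives
$$\big|\mathbb P(Y_t=a\mid Y_{<t}=y)-p_t(a\mid y)\big|\le\nu+L\sum_{s<t}\gamma^{t-1-s}\,\mathbb P(X_s\ne y_s\mid Y_{<t}=y)\lesssim\nu.$$
By Lemma 1, $\mathrm{TV}(\mathcal L(Y),P)\le\eta$ if $c_1$ is small enough.

With probability tending to one, at least $n\nu/2$ symbols are replaced. In that case the conditional probability of $Y$ given $X$ is at most $\nu^{n\nu/2}$. Lemma 2 with $V=X$ and $b=(n\nu/2)\log_2(1/\nu)$ finishes the proof. $\square$

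### A.3 Proof of Theorem 2

For each key, the decoder takes at most $q^n$ values. Hence $(1-\varepsilon)2^B\le q^n$, and $B^*(n,M)\lesssim n$. We may therefore assume $M\log n\le n^{1/(2\alpha)}$.

Use Appendix A.1 with the least $K$ such that $q^K\ge(\sqrt n\,M\log n)^{1/(1+\alpha)}$, and put $H=\lceil\log_2(n^2M^2)\rceil$. Then $K\asymp H\asymp\log n$, $Mq^{-K}\le1$, and
$$D+HnMq^{-K}\lesssim\Psi(n,M\log n). \tag{6}$$
Since $\lambda\le n^{-\alpha/(2+2\alpha)}$, we also have
$$e^{\lambda H}\le1+1/H,\qquad e^{\lambda(K+1)H}\le2. \tag{7}$$

**Step 1. A good event.** Let $\mathcal E$ be the event that no two covers agree on $H$ consecutive positions, and no $H$ covers all agree on $K+1$ consecutive positions. Given $\theta$, the covers are independent, and a word of length $\ell$ appears at a given place with probability at most $(e^\lambda/q)^\ell$. Therefore
$$\mathbb P(\mathcal E^c)\le nM^2\Big(\frac{e^\lambda}q\Big)^H+\frac{nM^H}{H!}\Big(\frac{e^\lambda}q\Big)^{(K+1)(H-1)}\le\frac2n+\frac{2nM}{H!}\le\frac6n.$$

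**Step 2. Describing a string by its matches.** A *match* of $y$ is a pair $(i,I)$, where $I$ is a maximal interval on which $X^i$ agrees with $y$, and $|I|\ge K+1$. If $y$ has $G$ matches of total length $S$, then
$$\sum_{t>K}N_t(y)=S-KG.$$
On $\mathcal E$, the matches have the following properties:

(a) Intervals with the same index $i$ are disjoint.

(b) Any two intervals share fewer than $H$ positions.

For any family of $G$ intervals satisfying (b), let $j_t$ be the number of intervals that contain $t$. Then
$$\sum_t(j_t-1)_+\le GH. \tag{8}$$
To see this, order the intervals by left endpoint. The part of an interval covered by its predecessors lies inside the predecessor that reaches farthest to the right, so it has fewer than $H$ positions. The left side of (8) is the sum of the sizes of these parts.

On $\mathcal E$ we have $N_t(y)\le\min\{j_t,H\}$. By (4) and (7),
$$\frac{\phi(N_t(y))-\phi(0)}{\Delta}\le N_t(y)+\frac{(j_t-1)_+}{H}.$$
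Summing over $t$ and using (8), we find that the matches of every $y\in\mathcal Y(\mathbf X)$ also satisfy

(c) $S\ge n-D+(K-1)G$.

Call a family of pairs $(i,I)$ *admissible* if it satisfies (a), (b) and (c).

**Step 3. The probability of a family.** Fix a string $y$ and an admissible family. We bound the probability, over both $\theta$ and $\mathbf X$, that $X^i$ agrees with $y$ on $I$ for every pair $(i,I)$ in the family.

Reveal the corpus one position at a time. By (a), exactly $j_t$ distinct covers are constrained at position $t$. The variables $\theta_{t,\cdot}$ are independent of all earlier positions. Given these variables and the earlier positions, the covers draw their next symbols independently, and each meets its constraint with probability at most $e^\lambda/q$. Use this bound for all but one of the constrained covers. For the remaining cover, the probability averages to $1/q$ over $\theta_{t,\cdot}$.

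Position $t$ thus contributes a factor of at most $q^{-j_t}e^{\lambda(j_t-1)_+}$. This also holds for $t\le K$, where the symbols are uniform. By (7) and (8), the probability in question is at most
$$q^{-S}e^{\lambda GH}\le2^G\,q^{-(n-D)-(K-1)G}. \tag{9}$$

**Step 4. The number of families.** Call an interval *long* if its length exceeds $H$, and *short* otherwise. By (b), the long intervals $I_1,\dots,I_g$ have distinct left endpoints $s_1<\dots<s_g$. Put $s_{g+1}=n+1$. Then
$$|I_j|\le s_{j+1}-s_j+H.$$
This is trivial for $j=g$. For $j<g$, a longer interval would contain the first $H$ positions of $I_{j+1}$.

Define the *slack* of $I_j$ to be $s_{j+1}-s_j+H-|I_j|$, and the slack of a short interval $I$ to be $H-|I|$. The slacks are nonnegative integers. By (c), their sum is at most
$$n+GH-S\le D+GH.$$
Giving each slack vector the weight $\exp(-\text{sum}/H)$ shows that the number of possible slack vectors is at most
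$$e^{(D+GH)/H}\big(1-e^{-1/H}\big)^{-G}\le e^D(2eH)^G.$$

A family is determined by its set of $G$ distinct pairs (index, left endpoint), the labels long or short, and the slacks. Hence there are at most
$$e^D\,\frac{(4eHnM)^G}{G!} \tag{10}$$
admissible families with $G$ members.

**Step 5. Completing the proof.** Sum (9) over all $q^n$ strings and all admissible families. By (10),
$$\mathbb E\big[|\mathcal Y(\mathbf X)|\,\mathbf 1_{\mathcal E}\big]\le(eq)^D\sum_{G\ge0}\frac{(8eq\,HnMq^{-K})^G}{G!}=(eq)^D\exp\big(8eq\,HnMq^{-K}\big).$$
Markov's inequality, Step 1 and (6) show that $|\mathcal Y(\mathbf X)|\le\exp\{O(\Psi(n,M\log n))\}$ with probability at least $1-\eta$. Lemma 3 gives the theorem. $\square$

### A.4 Two estimates for Algorithm 1

**The pilot sample.** The estimates $\widehat p$ are built from at most $nq^{r+1}$ counts, one for each position, context and next symbol. Each count is binomial with mean at least $m\kappa^{r+1}$. By the Chernoff bound, all counts are within a factor $1\pm1/k$ of their means, except with probability at most
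$$2nq^{r+1}\exp\Big(-\frac{m\kappa^{r+1}}{3k^2}\Big).$$
We have $\kappa^r\ge\kappa\,k^{-\log\kappa/\log\gamma}$, so (2) gives $m\kappa^{r+1}/k^2\gtrsim(\log n)^2$. Since $q^r$ is polylogarithmic in $n$, the exceptional probability tends to zero, uniformly in $P$ and $M$.

Replacing the counts in $\widehat p_t(a\mid x)$ by their means gives an average of $p_t(a\mid x')$ over histories $x'$ that share their last $\min\{r,t-1\}$ symbols with $x$. Since $\gamma^r\le1/k$, this average is within a factor $e^{L/k}$ of $p_t(a\mid x)$. The sampling error contributes a further factor of at most $(k+1)/(k-1)\le e^{4/k}$.

Multiplying $k$ such estimates shows that $\widehat\Pi_s(u)/\Pi_s(u)\in[C_1^{-1},C_1]$ for all $u\in\mathcal A^k$, where $C_1=e^{L+4}$. Thus $v_t(u):=g_t(u)\Pi_{t-k}(u)$ satisfies
$$C_1^{-1}\min\{\Pi_{t-k}(u),\,q^{-k}\}\le v_t(u)\le C_1q^{-k}. \tag{11}$$
Through Appendix A.6, we condition on a pilot sample for which (11) holds.

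**The law of the rows.** From now on $Z^i$ denotes the final row. Its first $t$ symbols are already fixed when step $t$ begins. Let $\mathcal F_t$ be generated by $X^1_{1:t},\dots,X^m_{1:t}$ and by the variables $U_{s,i},\zeta_s$ with $s\le t$. Let $\mathcal G_t$ be generated by $\mathcal F_t$ and by *all* the variables $U_{s,i},\zeta_s$.

After step $t$, the suffix of row $i$ comes from the cover $X^{\pi_t(i)}$, where $\pi_t$ is an $\mathcal F_t$-measurable permutation. For $t<k$, let $\pi_t$ be the identity. Two facts hold.

- The histories $Z^i_{1:t}$ and $X^{\pi_t(i)}_{1:t}$ share their last $\min\{k,t\}$ symbols. This follows by induction, because suffixes are exchanged only between rows whose last $k$ symbols agree.
- Given either $\mathcal F_t$ or $\mathcal G_t$, the symbols $Z^1_{t+1},\dots,Z^m_{t+1}$ are independent, with laws $p_{t+1}(\cdot\mid X^{\pi_t(i)}_{1:t})$.

Fix $s\ge0$, a set $\mathcal I$ of rows, and words $z^i$ of lengths $\ell_i\le n-s$. Suppose that row $i$ has produced the first $j$ symbols of $z^i$ after position $s$. Then the history governing its next symbol shares its last $\min\{j,k\}$ symbols with $0^sz^i_{1:j}$. By (1), the probability of the next symbol is within a factor $\exp(L\gamma^{\min\{j,k\}})$ of the corresponding factor of $\Pi_s(z^i)$. Successive conditioning gives
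$$\prod_{i\in\mathcal I}\frac{\Pi_s(z^i)}{\Lambda_i}\le\mathbb P\big(Z^i_{s+1:s+\ell_i}=z^i\text{ for all }i\in\mathcal I\ \big|\ \mathcal G_s\big)\le\prod_{i\in\mathcal I}\Lambda_i\,\Pi_s(z^i), \tag{12}$$
where $\Lambda_i=\Lambda\exp\{L\gamma^k(\ell_i-k)_+\}$.

For $t>s$, the variables $U_{t,i}$ are $\mathcal G_s$-measurable and independent of $\mathcal F_s$. Hence (12) also holds given $\mathcal F_s$. In that version, each added requirement $U_{t,i}\le g_t(u)$, for a fixed word $u$, multiplies both bounds by $g_t(u)$.

### A.5 Proof of Proposition 1

Let $O_t$ be the event that some row is offered at step $t$. We first show that a recent offer remains unlikely after the output is observed.

Fix $k\le t\le s<n$ and $y\in\mathcal A^s$. Put $u=y_{t-k+1:t}$ and $z=y_{t-k+1:s}$. By (12) and a union bound over the offered row,
$$\mathbb P(O_t,\ Y_{t-k+1:s}=z\mid\mathcal F_{t-k})\le m\,v_t(u)\,\Lambda^2e^{L\gamma^k(s-t)}\,\Pi_{t-k}(z).$$
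Again by (12),
$$\mathbb P(Y_{t-k+1:s}=z\mid\mathcal F_{t-k})\ge\Lambda^{-1}e^{-L\gamma^k(s-t)}\,\Pi_{t-k}(z).$$
The event $\{Y_{1:t-k}=y_{1:t-k}\}$ belongs to $\mathcal F_{t-k}$. Integrating both bounds over it, dividing, and using (11), we obtain
$$\mathbb P(O_t\mid Y_{1:s}=y)\le C_1\Lambda^3\rho\,e^{2L\gamma^k(s-t)}. \tag{13}$$

If no exchange occurs up to step $s$, then $Y_{1:s}$ equals the history $X^{\pi_s(1)}_{1:s}$ that governs $Y_{s+1}$. If the last exchange occurs at step $t$, then $O_t$ holds, and these histories share their last $k+s-t$ symbols. By (1) and (13),
$$\begin{aligned}\big|\mathbb P(Y_{s+1}=a\mid Y_{1:s}=y)-p_{s+1}(a\mid y)\big|&\le\sum_{t=k}^sL\gamma^{k+s-t}\,\mathbb P(O_t\mid Y_{1:s}=y)\\&\le LC_1\Lambda^3\rho\gamma^k\sum_{j\ge0}\big(\gamma e^{2L\gamma^k}\big)^j.\end{aligned}$$
For $s<k$ the left side is zero.

For large $n$ we have $\gamma e^{2L\gamma^k}\le(1+\gamma)/2$. The last bound is then $O(\rho\gamma^k)$, with a constant that does not depend on $A$. By Lemma 1 and (3), the total variation distance given the pilot sample is $O(1/A)$, which is at most $\eta/2$ for large $A$. The probability that (11) fails is also at most $\eta/2$ for large $n$. $\square$

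### A.6 Proof of Proposition 2

Take $A\ge C_1\Lambda^5$. Then $\Lambda^5mv_t(u)\le1$ by (3) and (11). Apply (12) to two rows and to three rows. For each $u\in\mathcal A^k$, Bonferroni's inequality gives
$$\begin{aligned}\mathbb P(O_t,\ Y_{t-k+1:t}=u\mid\mathcal F_{t-k})&\ge\Pi_{t-k}(u)\Big\{\frac{(m-1)v_t(u)}{\Lambda^2}-\binom{m-1}2\Lambda^3v_t(u)^2\Big\}\\&\ge\frac{m\,\Pi_{t-k}(u)\,v_t(u)}{4\Lambda^2}.\end{aligned}$$
The function $\Pi_{t-k}$ is a probability distribution on $\mathcal A^k$, so the words with $\Pi_{t-k}(u)\ge q^{-k}/2$ carry at least half of its mass. Summing over these words and using (11) yields
$$\mathbb P(O_t\mid\mathcal F_{t-k})\ge\frac{\rho}{16C_1\Lambda^2}.$$

On $O_t$ and given $\mathcal F_t$, the next symbols of row 1 and of the first offered row are independent, and they differ with probability at least $\kappa$. Exchanging the two suffixes does not affect whether they differ. Hence step $t$ is a fork with probability at least $c_2\rho$ given $\mathcal F_{t-k}$, where $c_2=\kappa/(16C_1\Lambda^2)$.

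Whether step $t$ is a fork is determined by $\mathcal F_{t+1}$. Split the steps into residue classes modulo $k+1$. Each class has at least $n/(2k+2)$ members. Within a class, the number of forks stochastically dominates a binomial variable with success probability $c_2\rho$. By the Chernoff bound, the total number of forks is at least $c_2n\rho/4$, except with probability
$$(k+1)\exp\Big(-\frac{c_2n\rho}{16(k+1)}\Big).$$
This tends to zero by (3), as does the probability that (11) fails. $\square$

### A.7 Proof of Theorem 3

Generate the bits in Algorithm 1 from two independent sequences of fair bits, $(\xi_t)$ and $(\xi'_t)$. Set $\zeta_t=\xi_t$ if step $t$ is a fork, and $\zeta_t=\xi'_t$ otherwise. Whether step $t$ is a fork is determined by the corpus, the variables $U_{s,i}$ and the earlier bits. The $\zeta_t$ are therefore still independent fair bits, independent of the corpus and of the $U_{s,i}$.

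Let $V=(\mathbf X,(U_{t,i}),(\xi'_t))$. Two runs with the same $V$ coincide until they choose differently at a fork $t$, and their outputs then differ at position $t+1$. Given $V$, the output thus determines the choices made at all forks. Its conditional probability is $2^{-F}$, where $F$ is the number of forks.

By Propositions 1 and 2, Lemma 2 applies with $b=c_2n\rho/4$. By (3), this is at least a constant multiple of $\Psi(n,m)$. Finally, $\Psi(n,m)\gtrsim\min\{n,\Psi(n,M)\}$ for the original corpus size $M$, before any covers were discarded. $\square$

### A.8 Proof of Theorem 4

**Part (a).** Choose $1/(2\alpha)<\beta<1$, and let $k=\lceil\beta\log_qn\rceil$. Let $P'$ be the homogeneous Markov chain of order $k$ whose first $k$ symbols have the same law as under $P$, and whose transition rule is $p_{k+1}$. By stationarity, for every $t>k$ the probability $p_{k+1}(a\mid u)$ is an average of $p_t(a\mid x)$ over histories $x$ ending in $u$. Lemma 1 and (1) give
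$$\mathrm{TV}(P',P)\lesssim\sqrt n\,\gamma^k\to0.$$

Call two strings equivalent if they have the same first $k$ symbols and the same number of occurrences of each word of length $k+1$. Given the cover $X$, draw $Y$ uniformly from its class. This operation preserves $P'$, which is constant on classes. Hence $\mathrm{TV}(\mathcal L(Y),P)\le2\,\mathrm{TV}(P',P)\to0$.

Fix $0<\tau<h_\kappa/2$. The variable $-\log_2P(X)$ is a sum of $n$ bounded terms, each with conditional mean at least $h_\kappa$. By Azuma's inequality, $P(X)\le2^{-n(h_\kappa-\tau)}$ with probability tending to one, uniformly in $P$. There are at most $q^k(n+1)^{q^{k+1}}=2^{o(n)}$ classes. The probability that the class of $X$ has fewer than $2^{n(h_\kappa-2\tau)}$ members is therefore at most $o(1)+2^{o(n)-n\tau}$. Lemma 2 with $V=X$ gives $\liminf B^*_{\rm st}(n)/n\ge h_\kappa-2\tau$.

For the reverse bound, take an i.i.d. source in the class with entropy $h_\kappa$. Apply Lemma 3 with a constant $\theta$, taking both $\mathcal T_\theta$ and $\mathcal Y$ to be a typical set of size at most $2^{n(h_\kappa+\tau)}$. Letting $\tau\to0$ proves (a).

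**Part (b).** Let $K$ be the least integer with $q^K\ge n^{3/(2+2\alpha)}$, and define $\lambda,\phi,\Delta$ as in Appendix A.1. Then
$$\sqrt n/\lambda\asymp n^2q^{-K}\asymp J:=n^{\frac{1+4\alpha}{2+2\alpha}}.$$

**Step 1. The source.** For $y\in\mathcal A^n$ and $t>K$, write
$$w_t(y)=y_{t-K+1:t-1},\qquad d_t(y)=y_t-y_{t-K}\pmod q.$$
Draw independent uniform symbols $\theta_w$ for $w\in\mathcal A^{K-1}$. Under $P_\theta$, the first $K$ symbols are independent and uniform. Each later symbol has conditional probability proportional to $\exp(\lambda\mathbf 1\{d_t=\theta_{w_t}\})$. As in Appendix A.1, $P_\theta\in\mathcal P_n$.

Suppose that the $K$ symbols before position $t$ are jointly uniform. Since the conditional law of $d_t$ depends only on $w_t$, the symbol at position $t-K$ is uniform and independent of $(w_t,d_t)$. The symbol at position $t$ is then uniform given $w_t$. The chain thus preserves the uniform law on words of length $K$, so it is stationary.

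**Step 2. The test.** Let $\mathrm{rep}(y)$ be the number of pairs $K<s<t\le n$ with $w_s(y)=w_t(y)$. Each such equality prescribes $K-1$ successive symbols in terms of earlier ones, even when the two words overlap. Under every $P_\theta$, the mean of $\mathrm{rep}$ is therefore at most $n^2(e^\lambda/q)^{K-1}\lesssim J$. Choose $J_1\asymp J$ so that $P_\theta(\mathrm{rep}>J_1)\le\eta/2$ for all $\theta$.

Let $\mathcal I(y)$ be the set of $t>K$ such that $w_t(y)\ne w_s(y)$ for all $K<s<t$. Define
$$T_\theta(y)=\sum_{t\in\mathcal I(y)}\big(\mathbf 1\{d_t(y)=\theta_{w_t(y)}\}-\phi(1)\big),$$
$$\mathcal T_\theta=\big\{y:\ \mathrm{rep}(y)\le J_1,\ \ T_\theta(y)\ge-\sqrt{n/\eta}\big\}.$$
Whether $t\in\mathcal I(y)$ depends only on $y_{<t}$. Under $P_\theta$, the statistic is thus a sum of martingale differences, with variance at most $n/4$. Hence $P_\theta(\mathcal T_\theta^c)\le\eta$.

**Step 3. The list.** Given the cover $X$, the variables $\theta_w$ are independent. The probability that $\theta_{w_t(y)}=d_t(y)$ is at most $\phi(N_t(y))$, where now
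$$N_t(y)=\#\{s>K:\ w_s(X)=w_t(y),\ d_s(X)=d_t(y)\}.$$
Let $\mathcal Y(X)$ consist of the strings $y$ with $\mathrm{rep}(y)\le J_1$ and
$$\sum_{t\in\mathcal I(y)}\big\{\phi(N_t(y))-\phi(1)\big\}\ge-2\sqrt{n/\eta}. \tag{14}$$
The words $w_t(y)$ with $t\in\mathcal I(y)$ are distinct, so the terms of $T_\theta(y)$ are independent given $X$. Chebyshev's inequality gives $\mathbb P(y\in\mathcal T_\theta\mid X)\le\eta$ for every $y\notin\mathcal Y(X)$.

**Step 4. Counting.** Suppose that $\mathrm{rep}(X)\le J_1$, which has probability at least $1-\eta$. Let $y\in\mathcal Y(X)$. Distinctness of the words also gives
$$\sum_{t\in\mathcal I(y)}(N_t(y)-1)_+\le\mathrm{rep}(X)\le J_1.$$
Since $\phi'\le\lambda$, inequality (14) implies
$$\#\{t\in\mathcal I(y):N_t(y)=0\}\le\frac{2\sqrt{n/\eta}+\lambda J_1}{\Delta}\lesssim J.$$

Call $t>K$ *predictable* if $w_t(y)=w_s(X)$ for exactly one $s>K$, and $d_t(y)=d_s(X)$ for that $s$. Every other position $t>K$ falls into one of three groups:

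- $t\notin\mathcal I(y)$, which happens at most $J_1$ times;
- $t\in\mathcal I(y)$ and $w_t(y)=w_s(X)$ for more than one $s$, which happens at most $J_1$ times;
- $t\in\mathcal I(y)$ and $N_t(y)=0$, which happens $O(J)$ times.

At a predictable position, $y_t$ is determined by $X$ and $y_{<t}$. The string $y$ is therefore determined by $X$, its first $K$ symbols, and the locations and values of $O(J)$ further symbols. Hence $|\mathcal Y(X)|\le\exp\{O(J\log n)\}$, and Lemma 3 proves (b). $\square$

## Appendix B. Auxiliary lemmas

The first lemma converts errors in conditional probabilities into a bound on total variation.

**Lemma 1 (One-step errors).** *Let $P\in\mathcal P_n$. Suppose that $|\mathbb P(Y_t=a\mid Y_{<t}=y)-p_t(a\mid y)|\le\tau$ for all $t$ and $a$, and all $y$ of positive probability. Then $\mathrm{TV}(\mathcal L(Y),P)\le\tau\sqrt{nq/\kappa}$.*

*Proof.* Each conditional Kullback–Leibler divergence is at most the corresponding $\chi^2$ divergence, which is at most $q\tau^2/\kappa$. Apply the chain rule and Pinsker's inequality. $\square$

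The second lemma is a form of the leftover hash argument.

**Lemma 2 (From randomness to payload).** *Suppose that a randomized procedure, not depending on $P$, maps the corpus to a pair $(V,Y)$, where $V$ includes the corpus. Let $Q(\cdot\mid V)$ be the conditional law of $Y$. Assume that, for every $P$ in the class,*
$$\mathrm{TV}(\mathcal L(Y),P)\le\eta\qquad\text{and}\qquad\mathbb P\{Q(Y\mid V)>2^{-b}\}\le\eta,$$
*where $b\ge2\log_2(1/\eta)$. Then the payload $B=\lfloor b-2\log_2(1/\eta)\rfloor$ is achievable over that class.*

*Proof.* Since $V$ includes the corpus, $Q$ does not depend on $P$. Let the key $R$ be a uniformly random function from $\mathcal A^n$ to $\{0,1\}^B$.

Fix $V$. Let $Q'$ be the restriction of $Q(\cdot\mid V)$ to strings of probability at most $2^{-b}$, and let $|Q'|$ be its total mass. For each $w\in\{0,1\}^B$, the variable $Q'(R^{-1}(w))$ has mean $2^{-B}|Q'|$ and variance at most $2^{-B-b}$. Hence
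$$\mathbb E_R\sum_w\big|Q'(R^{-1}(w))-2^{-B}|Q'|\big|\le2^{(B-b)/2}\le\eta.$$
The discarded mass $1-|Q'|$ has mean at most $\eta$. It follows that the laws of $(V,R,R(Y))$ and $(V,R,W)$ are within $2\eta$ in total variation.

The encoder generates $V$, and then samples from $Q(\cdot\mid V)$ conditioned on $R(y)=W$. If this event has probability zero, it outputs $X^1$. The decoder evaluates $R$ at the received string.

Applied to $(V,R,R(Y))$, this sampling rule produces a string with the law of $Y$ and never causes a decoding error. Applied to $(V,R,W)$, it therefore has error probability at most $2\eta\le\varepsilon$. Its output law is within $3\eta\le\delta$ of $P$. $\square$

The last lemma reduces upper bounds on the payload to counting.

**Lemma 3 (From a test to a list).** *Let $\theta$ be random, with $P_\theta$ in the class, and draw the corpus from $P_\theta$. Suppose that sets $\mathcal T_\theta,\mathcal Y(\mathbf x)\subseteq\mathcal A^n$ and a number $N$ satisfy:*

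(i) *$P_\theta(\mathcal T_\theta^c)\le\eta$ for every $\theta$;*

(ii) *$\mathbb P(y\in\mathcal T_\theta\mid\mathbf X=\mathbf x)\le\eta$ for every $\mathbf x$ and every $y\notin\mathcal Y(\mathbf x)$;*

(iii) *$\mathbb P\{|\mathcal Y(\mathbf X)|>N\}\le\eta$.*

*Then every payload achievable over the class satisfies $B\le\log_2(N/\eta)$.*

*Proof.* Security and (i) give $\mathbb P(Y\in\mathcal T_\theta)\ge1-\delta-\eta$. The output $Y$ is independent of $\theta$ given $\mathbf X$, so (ii) gives $\mathbb P\{Y\in\mathcal T_\theta,\ Y\notin\mathcal Y(\mathbf X)\}\le\eta$. Together with reliability and (iii), this shows that
$$\mathbb P\big\{W\in\psi(\mathcal Y(\mathbf X),R),\ \ |\mathcal Y(\mathbf X)|\le N\big\}\ge1-\delta-\varepsilon-3\eta\ge\eta.$$
The message $W$ is uniform and independent of $(\mathbf X,R)$, so the left side is at most $N2^{-B}$. $\square$
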